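# The backward stochastic Riccati equation in infinite dimensions: well-posedness for heat, wave and Schrödinger equations, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the operator-valued Riccati equation of linear quadratic control with random coefficients and control-dependent noise, and we obtain the optimal control in feedback form. The result covers stochastic heat equations with bounded measurable coefficients, and stochastic wave and Schrödinger equations with Hölder coefficients, in every space dimension. For general bounded operator coefficients we show that the equation can have no solution. The main tool is a bound for the martingale term that grows only polylogarithmically with the dimension.

## 1. The problem and previous results

Let $W$ be an $m$-dimensional Brownian motion with its augmented filtration. Let $H,U$ be separable real Hilbert spaces, and let $A$ generate a contraction semigroup $S(t)$ on $H$. Consider
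$$dX=(AX+A_1X+Bu)\,ds+(CX+Du)\,dW,\qquad X_t=\eta\in L^2(\mathcal F_t;H),\tag{1}$$
$$J(t,\eta;u)=\mathbb E\Big[\int_t^T\ell(X,u)\,ds+\langle GX_T,X_T\rangle\Big],\qquad \ell(x,u)=\langle Qx,x\rangle+\langle Ru,u\rangle .$$
Controls are progressive and square integrable. We call $(X,u)$ a *pair from* $(t,\eta)$.

The operators $A_1,B,C,D,Q,R$ are strongly progressively measurable, and $G$ is strongly $\mathcal F_T$-measurable. All are bounded by a constant $M\ge1$. The weights are symmetric, with $Q,G\ge0$ and $R\ge M^{-1}$. The operators $C,D$ take values in $H^m$, on which operators on $H$ act componentwise.

The Riccati equation for $P$ and $\Lambda=(\Lambda_1,\dots,\Lambda_m)$ is
$$dP=-\big[P(A+A_1)+(A+A_1)^*P+\Lambda^*C+C^*\Lambda+C^*PC+Q-L^*K^{-1}L\big]dt+\Lambda\,dW,\quad P_T=G,\tag{2}$$
where
$$K=R+D^*PD,\qquad L=B^*P+D^*(PC+\Lambda),\qquad \Theta=-K^{-1}L .$$

Bismut [1] introduced (2) in finite dimensions, where Tang [13] solved it in general. In infinite dimensions the best results known to us are these.

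* Lü [7] treats deterministic coefficients, for which $\Lambda=0$.
* Guatteri and Tessitore [2] treat $D=0$. They construct $P$ as a limit but do not obtain $\Lambda$.
* In [3] they obtain both $P$ and $\Lambda$, again for $D=0$. They need $A$ self-adjoint, with eigenvalues $-\lambda_k$ satisfying $\sum\lambda_k^{-2\rho}<\infty$ for some $\rho<1/2$. For the heat equation this means one space dimension.
* Lü and Zhang [9] and Lü and Wang [8] allow $D\ne0$. Under regularity assumptions, they show that a transposition solution exists if and only if there is an optimal feedback operator with $\int_0^T|\Theta|^2dt\in L^\infty(\Omega)$. Existence is proved in [9] under further assumptions on the coefficients. As shown there, such a feedback can fail to exist even for scalar problems.

Solvability of (2) with $D\neq0$ and general random coefficients has therefore remained open, even for the heat equation; see [9] and [10, §8].

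Our weak formulation is related to an idea of Stannat and Wessels [12]. They treat the linear second order adjoint equation as an equation for a kernel whose martingale part is only a distribution. They apply Itô's formula to its pairing with a tensor square after regularization, and they compensate for missing regularity by regularity of the trajectories. We likewise test the nonlinear equation (2) against tensor squares, estimating $\Lambda$ only along Itô processes. Hilbert–Schmidt spaces for $\Lambda$ also appear in [3, 8, 9].

## 2. Results

We write $|\cdot|$ for vector and operator norms. We write $\|\cdot\|$ for $L^2$ norms of processes and random variables, and for norms of operators between such $L^2$ spaces.

### Hypotheses

Fix $\kappa,\varepsilon>0$ and put $\delta_n=M2^{-\varepsilon n}$.

**(H)** There are finite-rank orthogonal projections $\Pi_n\uparrow1$, $n\geq1$, commuting with $S(t)$, such that $\operatorname{rank}\Pi_n+|A\Pi_n|\le M2^{\kappa n}$.

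Put $\Pi_0=0$, $H_n=\Pi_nH$ and $\mathcal D=\bigcup_nH_n$. We assume one of the following two conditions.

**(S) Smoothing.** $|S(t)(1-\Pi_n)|\le e^{-t/\delta_n^2}$. In this case put $\chi_n=\Pi_n$ and $\psi_n=1_U$.

**(L) Locality.** There are self-adjoint operators $0\le\chi_n\le1$ on $H$ and $0\le\psi_n\le1$ on $U$ such that:

* $\chi_n$ commutes with $S(t)$, $\chi_n\Pi_n=\chi_n$ and $\chi_n\Pi_{n-1}=\Pi_{n-1}$;
* $\psi_{n+1}\psi_n=\psi_n$ and $\psi_n\to1$ strongly;
* the operators $[\chi_n,F]$ for $F=A_1,C,Q,G$, the operators $\chi_nF-F\psi_n$ for $F=B,D$, and $[\psi_n,R]$ all have norm at most $\delta_n$.

### Solutions

A *solution* of (2) consists of an adapted, uniformly bounded process $P_t\geq0$, $t<T$, of symmetric operators, and linear maps $\Lambda(t,\omega):\mathcal D\to H^m$ with symmetric components. For every $e\in\mathcal D$ we require that:

* $\Lambda e$ is progressive and square integrable on $[0,T']\times\Omega$ for all $T'<T$;
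* $P_te\to Ge$ in $L^2$ as $t\uparrow T$;
* on $[0,T)$,
$$d\langle Pe,e\rangle=-\big[2\langle Pe,(A+A_1)e\rangle+2\langle\Lambda e,Ce\rangle+\langle PCe,Ce\rangle+\langle Qe,e\rangle-\langle K^{-1}Le,Le\rangle\big]dt+\langle\Lambda e,e\rangle dW.\tag{3}$$

This is the kernel equation tested against $e\otimes e$.

For each $(t,\omega)$ we extend $\Lambda$ by symmetry. We say that $x\in\operatorname{Dom}\Lambda$ and $\Lambda x=y\in H^m$ if $\langle x,\Lambda_ie\rangle=\langle y_i,e\rangle$ for all $i$ and all $e\in\mathcal D$. Then $\Theta(t,\omega)$ is defined on the dense subspace $\operatorname{Dom}\Lambda(t,\omega)$.

An *Itô process* is a mild solution of $dX=(AX+f)dt+\sigma\,dW$, starting at a stopping time $\tau$, with
$$\|X\|_{\rm It}^2=\|X_\tau\|^2+\|f\|^2+\|\sigma\|^2<\infty .$$
For a progressive family $\Gamma$ of linear maps on $\mathcal D$, put
$$\|\Gamma\|_*=\sup\{\|\Gamma X\|:\ \|X\|_{\rm It}\le1,\ X\text{ takes values in some }H_k\}.$$
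If each $\Gamma(t,\omega)$ is bounded on $H$, Fatou's lemma gives $\|\Gamma X\|\le\|\Gamma\|_*\|X\|_{\rm It}$ for every Itô process. Also $\|\Gamma\chi_n\|_*\le\|\Gamma\|_*$.

A solution is *tame* if, on each $[0,T']$ with $T'<T$:

* **(T1)** $\|\Lambda\chi_n\|_*$ is bounded under (S), and is $O(n^p)$ for some $p$ under (L);
* **(T2)** $\|\psi_n\Theta-\Theta\chi_n\|_*$ decays exponentially in $n$.

**Theorem 1.** Assume (H), and (S) or (L).

1. Equation (2) has exactly one tame solution.
2. For all $t<T$ and $\eta$, $\ \min_uJ(t,\eta;u)=\mathbb E\langle P_t\eta,\eta\rangle$.
3. Exactly one pair from $(t,\eta)$ satisfies $X\in\operatorname{Dom}\Lambda$ and $u=\Theta X$ almost everywhere. It is the optimal pair.

**Corollary 2.** Theorem 1 applies on every bounded open subset of $\mathbb R^d$, for every $d$, with Dirichlet conditions, to:

* the heat equation with arbitrary bounded random coefficients;
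* the wave and Schrödinger equations with random coefficients that are uniformly Hölder in space, of any exponent.

Section 8 specifies these models. No smallness, Malliavin differentiability or Hilbert–Schmidt condition is imposed.

The next theorem is the key estimate.

**Theorem 3.** If $\dim H\le N$ and $|A|\le N$, with $N\ge2$, then $\|\Lambda\|_*\le c\log^2N$, where $c$ depends only on $M,T,m$.

Some condition such as (S) or (L) is necessary.

**Theorem 4.** There are bounded data satisfying (H), with $A=A_1=B=D=Q=0$, for which (2) has no solution, tame or not. Moreover, for some $e_0\in\mathcal D$, the value process at $e_0$ has no semimartingale version. Non-existence also occurs for every skew-adjoint $A$ satisfying (H) with $\dim H=\infty$.

## 3. The Hamiltonian system

In Sections 3 and 4, constants $c$ depend only on $M,T,m$. Later they may depend on the other fixed data, but never on $n$. We use the standard $L^2$ theory of linear forward and backward evolution equations [4]. In particular, $\mathbb E\sup|X|^2\le c\|X\|_{\rm It}^2$. Product formulas are justified by applying $\Pi_n$ and letting $n\to\infty$.

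On $[\tau,T]$ consider
$$\begin{aligned}dX&=(AX+A_1X+Bu+f_0)dt+(CX+Du+\sigma_0)dW,&X_\tau&=\eta,\\ dY&=-(A^*Y+A_1^*Y+C^*Z+QX+g_0)dt+Z\,dW,&Y_T&=GX_T+\zeta,\\ r_0&=Ru+B^*Y+D^*Z.\end{aligned}\tag{4}$$
Call $\|f_0\|+\|\sigma_0\|+\|g_0\|+\|\zeta\|+\|r_0\|$ the *defect*. With zero defect, (4) is the first order condition for the coercive, strictly convex functional $J$. It then has a unique solution, the *optimal solution*.

**Lemma 5.** Let $d$ be $\|\eta\|$ plus the defect. Every square integrable solution of (4) satisfies
$$\|X\|_{\rm It}+\|u\|+\big\|\sup|Y|\big\|+\|Z\|\le cd.$$

*Proof.* The linear estimates bound the left side by $c(d+\|u\|)$. The product formula for $\langle Y,X\rangle$ gives
$$\mathbb E\langle GX_T,X_T\rangle+\mathbb E\!\int\!\ell(X,u)=\mathbb E\langle Y_\tau,\eta\rangle-\mathbb E\langle\zeta,X_T\rangle+\mathbb E\!\int\!\big(\langle Y,f_0\rangle+\langle Z,\sigma_0\rangle-\langle g_0,X\rangle+\langle r_0,u\rangle\big).$$
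Hence $\|u\|^2\le cd(d+\|u\|)$. ∎

For optimal solutions, the map $\eta\mapsto Y_t$ is bounded on $L^2(\mathcal F_t;H)$. The product formula shows that it is symmetric and that $\mathbb E\langle Y_t,\eta\rangle=\min J$. By uniqueness, it commutes with multiplication by indicators of $\mathcal F_t$-sets. It is therefore multiplication by a strongly $\mathcal F_t$-measurable operator $\bar P_t$ with $0\le\bar P_t\le c$. Restricting an optimal solution to $[s,T]$ gives
$$Y_s=\bar P_sX_s.\tag{5}$$

We also have
$$\bar P_tx\to Gx\quad\text{in }L^2\text{ as }t\uparrow T.\tag{6}$$
Indeed, let $dY^\circ=-A^*Y^\circ dt+Z^\circ dW$ with $Y^\circ_T=Gx$. Then $(S(\cdot-t)x,0,Y^\circ,Z^\circ)$ solves (4) on $[t,T]$ with a defect tending to zero. Lemma 5 gives $\|\bar P_tx-Y_t^\circ\|\to0$.

## 4. Proof of Theorem 3

Throughout this section, $\dim H\le N$ and $|A|\le N$.

### Finite-dimensional facts

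We use Tang's theorem [13]: *if $H$ and $U$ are finite-dimensional and the data are as in Section 1, then (2) has a unique adapted solution with $P$ continuous, bounded and nonnegative, and $\Lambda$ square integrable.*

It extends to infinite-dimensional $U$. Regard $F=(B,D)$ as a map $U\to H^{1+m}$, and replace $(U,F,R)$ by $(H^{1+m},(FR^{-1}F^*)^{1/2},1)$. By polar decomposition of $FR^{-1/2}$, this leaves unchanged the expression
$$-\langle K^{-1}Lx,Lx\rangle=\min_u\big\{\langle Ru,u\rangle+\langle PDu,Du\rangle+2\langle Px,Bu\rangle+2\langle(PC+\Lambda)x,Du\rangle\big\}.$$

For any pair and stopping times $\tau\le\rho$, Itô's formula and localization give
$$\mathbb E\langle P_\rho X_\rho,X_\rho\rangle+\mathbb E\int_\tau^\rho\ell(X,u)=\mathbb E\langle P_\tau X_\tau,X_\tau\rangle+\mathbb E\int_\tau^\rho|K^{1/2}(u-\Theta X)|^2.\tag{7}$$
The equation with $u=\Theta X$ is a linear SDE with pathwise square integrable coefficients, so it has a unique solution. The localized identity (7) shows that its control is square integrable, and hence optimal. Thus $P=\bar P\le c$.

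With $\sigma=CX+Du$, Itô's formula shows that
$$Y=PX,\qquad Z=\Lambda X+P\sigma\tag{8}$$
complete this pair to a solution of (4) with zero defect. The standard backward energy estimate shows that $Z$ is square integrable. By Lemma 5, optimal trajectories from $(\tau,\eta)$ satisfy
$$\|\Lambda X\|\le c\|\eta\|.\tag{9}$$

Finally, apply Itô's formula to $\operatorname{tr}P^2$. We have $\operatorname{tr}(PL^*K^{-1}L)\ge0$, and the other drift terms of (2) contribute at most $cN^2+c\sqrt N|\Lambda|_{HS}$. Hence, for every stopping time $\rho$,
$$\mathbb E\Big[\int_\rho^T|\Lambda|_{HS}^2\,\Big|\,\mathcal F_\rho\Big]\le cN^2.\tag{10}$$

### Chaining

The next argument is of Rademacher–Menshov type. It is modelled on logarithmic bounds for matrix paraproducts, for which see [5, 11].

Let $\Phi^{\rho,\eta}$ denote the trajectory from $(\rho,\eta)$ of either the optimal or the uncontrolled equation. Both flows are linear in $\eta$ and pathwise unique.

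**Lemma 6.** Let $\Gamma$ be a progressive operator-valued process and $q\ge1$ an integer. Suppose that for all $\rho,\eta$,
$$\|\Gamma\Phi^{\rho,\eta}\|\le\gamma\|\eta\|,\qquad\mathbb E\Big[\int_\rho^T|\Gamma|^2\Big|\mathcal F_\rho\Big]\le2^{q-1}\gamma^2.$$
Let $X$ be continuous and adapted on $[\tau,T]$, with $\mathbb E\sup|X|^2\le b^2$. Suppose that every nondecreasing sequence of stopping times in $[\tau,T]$ satisfies
$$\sum_k\mathbb E\sup_{[\tau_k,\tau_{k+1}]}\big|X-\Phi^{\tau_k,X_{\tau_k}}\big|^2\le b^2.\tag{11}$$
Then $\|\Gamma X\|\le(q+3)\gamma b$.

*Proof.* Normalize $\gamma=b=1$. Let $\tau_k$ be the first time at which $\int_\tau^\cdot|\Gamma|^2$ reaches $k$, or $T$ if there is none. Let $X^{(j)}$ follow the flow $\Phi$, restarted from $X$ at the times $\tau_{k2^j}$, $k\ge0$. By (11),
$$\|\Gamma(X-X^{(0)})\|\le1.$$

Fix $j<q$ and write $\rho_k=\tau_{k2^j}$. The difference $X^{(j)}-X^{(j+1)}$ vanishes on $[\rho_{2k},\rho_{2k+1})$. On $[\rho_{2k+1},\rho_{2k+2})$ it equals $\Phi^{\rho_{2k+1},\xi_k}$, where
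$$\xi_k=\big(X-\Phi^{\rho_{2k},X_{\rho_{2k}}}\big)_{\rho_{2k+1}}.$$
Therefore $\|\Gamma(X^{(j)}-X^{(j+1)})\|^2\le\sum_k\|\xi_k\|^2\le1$.

Now write $\rho_k=\tau_{k2^q}$. Markov's inequality gives $\mathbb P(\rho_{k+1}<T\mid\mathcal F_{\rho_k})\le\frac12$. Thus
$$\|\Gamma X^{(q)}\|^2\le\sum_k\mathbb E|X_{\rho_k}|^21_{\{\rho_k<T\}}\le2\sum_k\mathbb E|X_{\rho_k}|^21_{\{\rho_k<T=\rho_{k+1}\}}\le2,$$
since the last events are disjoint. Adding the estimates proves the lemma. ∎

**Proposition 7.** Suppose that $\|\Gamma X\|\le\gamma\|\eta\|$ for all optimal trajectories from all $(\rho,\eta)$, and that $\mathbb E[\int_\rho^T|\Gamma|^2\mid\mathcal F_\rho]\le\beta^2$ for all $\rho$. Then
$$\|\Gamma\|_*\le c\gamma\log^2(2+\beta/\gamma).$$

*Proof.* Choose $q\le c\log(2+\beta/\gamma)$ with $2^{q-1}\gamma^2\ge\beta^2$. We apply Lemma 6 twice.

First let $X$ be uncontrolled from $(\tau,\eta)$. Let $(X^k,u^k)$ be optimal from $(\tau_k,X_{\tau_k})$, and put $\xi^k=X^k-X$. Then $(\xi^k,u^k)$ is a pair from $(\tau_k,0)$, and $u^k-\Theta\xi^k=\Theta X$. Apply (7) to each of these pairs, and then to $(X,0)$:
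$$M^{-1}\sum_k\mathbb E\int_{\tau_k}^{\tau_{k+1}}|u^k|^2\le\|K^{1/2}\Theta X\|^2\le J(\tau,\eta;0)\le c\|\eta\|^2.$$
The forward estimate for $\xi^k$ now gives (11) for the optimal flow, with $b=c\|\eta\|$. Hence $\|\Gamma X\|\le cq\gamma\|\eta\|$ for every uncontrolled trajectory.

Next let $X$ be any Itô process, and let $\Phi$ be the uncontrolled flow. The process $X-\Phi^{\tau_k,X_{\tau_k}}$ starts from zero and solves the uncontrolled equation with forcing terms $f-A_1X$ and $\sigma-CX$. The forward estimate on each interval gives (11) with $b=c\|X\|_{\rm It}$. Thus $\|\Gamma X\|\le cq^2\gamma\|X\|_{\rm It}$. ∎

Theorem 3 follows from (9), (10) and Proposition 7.

## 5. Existence

Until the last step of this section, assume either (L), or

**(S₀)**: condition (S) holds and $|G(1-\Pi_n)|\le c\delta_n$.

*Problem $n$* has state space $H_n$, control space $U$, and all coefficients compressed by $\Pi_n$. Extend its operators $P^n,\Lambda^n,\Theta^n$ by zero on $H_n^\perp$. They satisfy (3) for $e\in H_n$. By Section 4,
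$$0\le P^n\le c,\qquad\|\Lambda^n\|_*+\|\Theta^n\|_*\le cn^2.\tag{12}$$
Write $|F|_\infty$ for the essential supremum of $\sup_t|F_t|$.

**Proposition 8.** For $k,l\in\{n,n+1\}$,
$$|\chi_nP^k-P^l\chi_n|_\infty+\|\chi_n\Lambda^k-\Lambda^l\chi_n\|_*+\|\psi_n\Theta^k-\Theta^l\chi_n\|_*\le cn^4\delta_n.\tag{13}$$
Under (S₀), also $\sup_n\|\Lambda^n\|_*<\infty$.

*Proof under (L).* Write $\chi,\psi$ for $\chi_n,\psi_n$. Let $(X,u,Y,Z)$ be optimal for problem $k$ from $(\tau,\eta)$, with $\|\eta\|=1$. Let primes denote the optimal solution of problem $l$ from $(\tau,\chi\eta)$. Let $\sigma,\sigma'$ be the diffusion coefficients of $X,X'$.

For an operator $F$ on $H$,
$$\chi\,\Pi_kF\Pi_k-\Pi_lF\Pi_l\,\chi=\Pi_l[\chi,F]\Pi_k,$$
and similar identities hold for $B,D$ and the adjoints. Hence $(\chi X,\psi u,\chi Y,\chi Z)$ solves the system of problem $l$ with defect at most $c\delta_n$. Lemma 5 gives
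$$\|\chi X-X'\|_{\rm It}+\|\psi u-u'\|+\|\chi Y_\tau-Y'_\tau\|+\|\chi Z-Z'\|\le c\delta_n.$$
Since $\eta$ is arbitrary and the $P$'s are continuous, $|\chi P^k-P^l\chi|_\infty\le c\delta_n$. By (8),
$$\begin{aligned}(\chi\Lambda^k-\Lambda^l\chi)X&=(\chi Z-Z')-(\chi P^k-P^l\chi)\sigma-P^l(\chi\sigma-\sigma')-\Lambda^l(\chi X-X'),\\ (\psi\Theta^k-\Theta^l\chi)X&=(\psi u-u')-\Theta^l(\chi X-X').\end{aligned}$$
By (12), both have norm at most $cn^2\delta_n$. Apply Proposition 7 in problem $k$, with $\gamma=cn^2\delta_n$ and, by (10), $\beta=c2^{\kappa n}$. This proves (13).

*Proof under (S₀).* Write $\Pi=\Pi_n$ and $\Pi^\perp=1-\Pi$. Let $(X,u,Y,Z)$ be optimal for problem $n+1$ from $(\tau,\eta)$, with $\|\eta\|=1$.

On $H_{n+1}\ominus H_n$ we have $\langle Ax,x\rangle\le-\delta_n^{-2}|x|^2$. Itô's formula and Lemma 5 give $\delta_n^{-2}\|\Pi^\perp X\|^2\le c$ and
$$\|\Pi^\perp Y_\tau\|^2+2\delta_n^{-2}\|\Pi^\perp Y\|^2+\|\Pi^\perp Z\|^2\le c\delta_n^2+c\|\Pi^\perp Y\|.$$
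So $\Pi^\perp X$, $\Pi^\perp Y$, $\Pi^\perp Z$ and $\Pi^\perp Y_\tau$ have norm at most $c\delta_n$. So does $G\Pi^\perp X_T$, by (S₀). Consequently $(\Pi X,u,\Pi Y,\Pi Z)$ solves the system of problem $n$ with defect at most $c\delta_n$.

Let primes denote the optimal solution of problem $n$ from $(\tau,\Pi\eta)$. Then
$$\|\Pi X-X'\|_{\rm It}+\|u-u'\|+\|Y_\tau-Y_\tau'\|+\|Z-Z'\|\le c\delta_n.$$
Thus $|P^{n+1}-P^n|_\infty\le c\delta_n$. Moreover,
$$\begin{aligned}(\Lambda^{n+1}-\Lambda^n)X&=(Z-Z')-(P^{n+1}-P^n)\sigma-P^n(\Pi\sigma-\sigma')-\Lambda^n(\Pi X-X'),\\ (\Theta^{n+1}-\Theta^n)X&=(u-u')-\Theta^n(\Pi X-X').\end{aligned}$$
As before, Proposition 7 gives
$$\|\Lambda^{n+1}-\Lambda^n\|_*+\|\Theta^{n+1}-\Theta^n\|_*\le cn^4\delta_n.$$
These bounds are summable. They imply (13), whose left side vanishes for $k=l=n$. ∎

### Passage to the limit

Subtracting instances of (13) bounds $(F^{n+1}-F^n)\chi_n$ and $\chi_n(F^{n+1}-F^n)$ by $cn^4\delta_n$ in the respective norms. Here $F=P,\Lambda,\Theta$, with $\psi_n$ as the left factor when $F=\Theta$. For $j>n$ we have $\chi_j\chi_n=\chi_n\chi_j=\chi_n$, and likewise for $\psi$. Summing gives, for all $k\ge n$,
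$$\|(\Lambda^k-\Lambda^n)\chi_n\|_*+\|\chi_n\Lambda^k-\Lambda^k\chi_n\|_*+\|\psi_n\Theta^k-\Theta^k\chi_n\|_*\le cn^4\delta_n.\tag{14}$$

Each $e\in\mathcal D$ is a constant Itô process, with $f=-Ae$, and $\chi_ne=e$ for large $n$. Hence $P^ke$ converges uniformly in $(t,\omega)$, and $\Lambda^ke$ converges in $L^2$. Define $P$ and $\Lambda$ by these limits on a countable algebraic basis of $\mathcal D$.

By (12), $P^k\to P$ strongly. Hence $(R+D^*P^kD)^{-1}\to K^{-1}$ strongly and boundedly, and $\Theta^ke\to\Theta e$ in $L^2$. We can therefore pass to the limit in every term of (3), including the quadratic one.

By Fatou's lemma, (14) holds with $\Lambda,\Theta$ in place of $\Lambda^k,\Theta^k$. Together with (12) and Proposition 8, this proves (T1) and (T2). It also gives
$$\|\chi_n\Lambda-\Lambda\chi_n\|_*\to0.\tag{15}$$

### The optimal pair

Let $(X,u,Y,Z)$ be optimal for the full problem from $(t,\eta)$. Then $(\chi_nX,\psi_nu,\chi_nY,\chi_nZ)$ solves the system of problem $n$. Its defect is $O(\delta_n)$ under (L), as above. Under (S₀) it is $o(1)$, by dominated convergence.

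Let primes denote the optimal solution of problem $n$ from $(t,\chi_n\eta)$. Lemma 5 gives $P^n_t\chi_n\eta=Y'_t\to Y_t$. Hence $P_t=\bar P_t$. This proves assertion 2 of Theorem 1 and, by (6), the terminal condition.

In both cases $\|\Lambda^n\|_*\|\chi_nX-X'\|_{\rm It}\to0$. Therefore, with $\sigma=CX+Du$,
$$\Lambda\chi_nX=(\Lambda-\Lambda^n)\chi_nX+\Lambda^n(\chi_nX-X')+Z'-P^n\sigma'\longrightarrow Z-P\sigma\quad\text{in }L^2.$$
Testing against $\mathcal D$ shows that $X\in\operatorname{Dom}\Lambda$ and $\Lambda X=Z-P\sigma$ almost everywhere. By (5), the relation $Ru+B^*Y+D^*Z=0$ becomes $Ku+LX=0$. Thus $u=\Theta X$.

### Arbitrary $G$ under (S)

Fix $T'<T$. Let $\eta$ be $\mathcal F_{T'}$-measurable with $\Pi_n\eta=0$. By (S),
$$\|S(\cdot-T')\eta\|+\|S(T-T')\eta\|\le c_{T'}\delta_n\|\eta\|.$$
Subtracting $S(\cdot-T')\eta$ from the uncontrolled state and using the forward estimate gives $J(T',\eta;0)\le c_{T'}\delta_n^2\|\eta\|^2$. Hence $|\bar P_{T'}^{1/2}(1-\Pi_n)|\le c_{T'}\delta_n$.

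So the problem with horizon $T'$ and terminal weight $\bar P_{T'}$ satisfies (S₀). By (5), its optimal solutions are restrictions of the original ones. The construction above therefore gives a solution on $[0,T']$ with $P_t=\bar P_t$.

These solutions agree for different $T'$, by uniqueness of semimartingale decompositions, and (6) gives the terminal condition. All the conclusions above hold on every $[0,T']$.

## 6. Completion of squares and the closed loop

Let $(P,\Lambda)$ be any tame solution, and fix $t<T'<T$. We write $\theta_n$ for an exponentially decaying sequence, which may change from line to line.

**Lemma 9.** For every pair on $[t,T']$, the processes $w_n=\psi_nu-\Theta\chi_nX$ converge in $L^2$ to a limit $w$, and
$$\|\psi_nw-w_n\|\le\theta_n\|X\|_{\rm It}.\tag{16}$$
For every stopping time $\rho\in[t,T']$,
$$\mathbb E\langle P_\rho X_\rho,X_\rho\rangle+\mathbb E\int_t^\rho\ell(X,u)=\mathbb E\langle P_t\eta,\eta\rangle+\mathbb E\int_t^\rho|K^{1/2}w|^2.\tag{17}$$

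*Proof.* The processes $X_n=\chi_nX$ and $u_n=\psi_nu$ satisfy (1) with an additional drift $a_n$ and an additional diffusion $b_n$. Their norms are $o(1)$ under (S) and $O(\delta_n)$ under (L).

Polarize (3) and apply the finite-dimensional Itô formula to $\langle PX_n,X_n\rangle$. This gives (17) for $(X_n,u_n,w_n)$, with the additional term
$$\mathbb E\int_t^\rho\Big(2\langle PX_n,a_n\rangle+2\langle\Lambda X_n+P(CX_n+Du_n),b_n\rangle+\langle Pb_n,b_n\rangle\Big)$$
on the right. This term tends to zero by (T1). In particular, $(w_n)$ is bounded.

For $k>n$, (T2) gives
$$\|\psi_nw_k-w_n\|=\|(\psi_n\Theta-\Theta\chi_n)\chi_kX\|\le\theta_n\|X\|_{\rm It}.$$
Any weak limit point $w$ of $(w_k)$ therefore satisfies (16). Since $\psi_n\to1$, we get $w_n\to w$ strongly, and (17) follows. ∎

*Proof of Theorem 1(3).* Take the solution of Section 5. We have shown that the optimal pair satisfies the feedback law. Conversely, let $(X,u)$ be any pair satisfying it.

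On $\operatorname{Dom}\Lambda$, the operator $\chi_n\Lambda_i$ agrees with the bounded operator $(\Lambda_i\chi_n)^*$. So (15) gives $\|\chi_n\Lambda X-\Lambda\chi_nX\|\to0$ on $[t,T']$. Hence $\Theta\chi_nX\to\Theta X=u$ in measure, and $w=0$.

Take $\rho=T'\uparrow T$ in (17). This gives $J(t,\eta;u)=\mathbb E\langle P_t\eta,\eta\rangle$, so the pair is the optimal one. ∎

## 7. Uniqueness

Let $(P,\Lambda)$ again be any tame solution. The main step is to solve its closed-loop equation.

**Proposition 10.** For every $\eta$ there is a pair from $(t,\eta)$ on $[t,T']$ with $w=0$.

*Proof.* Let $\mathcal U$ be the Hilbert space of controls on $[t,T']$. Let $X^u$ be the state from $(t,0)$, and let $Vu$ be the corresponding process $w$. Since $w$ is linear in $(\eta,u)$, it suffices to show that $V:\mathcal U\to\mathcal U$ is onto.

*Step 1: $\|[\psi_n,V]\|\le\theta_n$.* This is trivial under (S). Under (L), the forward estimate gives
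$$\|\chi_jX^v-X^{\psi_jv}\|_{\rm It}\le c\delta_j\|v\|.$$
Put $X'=X^{\psi_nu}$. Since $\psi_j\psi_n=\psi_n$ for $j>n$, we have $\|\chi_jX'-X'\|_{\rm It}\le c\delta_j\|u\|$ for these $j$. Now
$$(\psi_nu-\Theta\chi_nX^u)-V\psi_nu=\Theta(\chi_{n+1}X'-\chi_nX^u)+\sum_{j>n}\Theta(\chi_{j+1}-\chi_j)X'.$$
On $H_{j+1}$ we have $\Theta=\Theta\chi_{j+2}$. By (T1), the right side therefore has norm at most $c\sum_{j\ge n}j^p\delta_j\|u\|$. Combine this with (16).

*Step 2: compressions.* For a stochastic interval $I=[\rho,\rho')\subset[t,T']$, let $\mathcal U_I$ consist of the controls supported in $I$. Put $V_I=1_IV|_{\mathcal U_I}$. For $u\in\mathcal U_I$, the process $Vu$ vanishes before $\rho$. By (17),
$$c^{-1}\|u\|\le\|V_Iu\|\le c\|u\|,$$
uniformly in $I$. Define
$$V_I^+=(V_I^*V_I)^{-1}V_I^*,\qquad N_I=1-V_IV_I^+ .$$
Then $N_I$ is the orthogonal projection of $\mathcal U_I$ onto $(\operatorname{Ran}V_I)^\perp$.

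Fix a large $n$ and write $\psi=\psi_n$. By Step 1, the commutators of $\psi$ with $V_I^+$ and $N_I$ have norm at most $\theta_n$, uniformly in $I$. Put
$$s(I)=\|N_I\psi N_I\|\in[0,1].$$
If $\int_I|\Theta\chi_n|^2\le n^{-2}$ almost surely, then (16) and Step 1 give $\|\psi-V_I\psi\|\le c/n$ on $\mathcal U_I$. Since $N_IV_I=0$, such intervals satisfy
$$s(I)\le c/n.\tag{18}$$

*Step 3: joining intervals.* Let $I$ be the union of consecutive intervals $I_1,I_2$. We claim that, for $n$ large independently of the intervals,
$$s(I)\le\max\{s(I_1),s(I_2)\}+n^{-2}.\tag{19}$$
Let $s$ be the maximum. Choose $f\in C_c^\infty(\mathbb R)$ with $f=0$ on $(-\infty,s]$, $f=1$ on $[s+n^{-2},2]$, and $\int|\xi\hat f(\xi)|d\xi\le cn^4$. For bounded self-adjoint $a,b$ and bounded $F$, Fourier inversion and Duhamel's formula give
$$\|f(a)F-Ff(b)\|\le c\int|\xi\hat f(\xi)|d\xi\;\|aF-Fb\|.\tag{20}$$
Let $N$ be one of $N_I,N_{I_1},N_{I_2}$, and take $a=N\psi N$, $b=\psi$, $F=N$. Since $f(0)=0$, we obtain
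$$\|f(N\psi N)-Nf(\psi)\|\le\theta_n.\tag{21}$$
In particular, $\|N_{I_i}f(\psi)\|\le\theta_n$ for $i=1,2$.

On $\mathcal U_{I_1}\oplus\mathcal U_{I_2}$, write
$$V_I=\begin{pmatrix}V_1&0\\V_{21}&V_2\end{pmatrix},\qquad V^\natural=\begin{pmatrix}V_1^+&0\\-V_2^+V_{21}V_1^+&V_2^+\end{pmatrix}.$$
Then
$$1-V_IV^\natural=\begin{pmatrix}N_{I_1}&0\\-N_{I_2}V_{21}V_1^+&N_{I_2}\end{pmatrix}.$$
By (20), $f(\psi)$ commutes with $V_{21}V_1^+$ up to $\theta_n$. Hence $\|(1-V_IV^\natural)f(\psi)\|\le\theta_n$.

Since $N_I=N_I(1-V_IV^\natural)$, inequality (21) gives $\|f(N_I\psi N_I)\|\le\theta_n<1$. The number $s(I)$ belongs to the spectrum of $N_I\psi N_I$. So $f(s(I))<1$, which proves (19).

*Step 4: conclusion.* Applying (T1) to the constant vectors of an orthonormal basis of $H_n$ gives $\mathbb E\int_t^{T'}|\Theta\chi_n|^2\le2^{cn}$. Let $\tau_k$ be the first time at which $\int_t^\cdot|\Theta\chi_n|^2$ reaches $kn^{-2}$, or $T'$ if there is none.

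Take $q=c'n$ with $c'$ a large integer, and put $I^n=[t,\tau_{2^q})$. By Markov's inequality, $\mathbb P(\tau_{2^q}<T')\to0$. Start from (18) and join the intervals $[\tau_k,\tau_{k+1})$ dyadically, using (19) at each of the $q$ levels. This gives
$$\|N_{I^n}\psi_n\|\le c/n+qn^{-2}+\theta_n\to0.$$

Given $v\in\mathcal U$, the controls $u_n=V_{I^n}^+\psi_n1_{I^n}v$ are bounded, and $1_{I^n}Vu_n\to v$. Since $1_{I^n}\to1$ strongly, any weak limit point $u$ satisfies $Vu=v$. ∎

*End of the proof of Theorem 1.* Letting $\rho=T'\uparrow T$ in (17) gives $\mathbb E\langle P_t\eta,\eta\rangle\le\min J$.

For the converse, let $(X',u')$ be the pair of Proposition 10. By (17), $\|u'\|+\|X'_{T'}\|$ is bounded independently of $T'$. Let $(X,u,Y,Z)$ be the optimal solution. The product formula gives
$$\mathbb E\int_t^{T'}\big(\langle QX,X'-X\rangle+\langle Ru,u'-u\rangle\big)=-\mathbb E\langle Y_{T'},X'_{T'}-X_{T'}\rangle.$$
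By (17) for $(X',u')$ and convexity,
$$\mathbb E\langle P_t\eta,\eta\rangle\ge\mathbb E\langle P_{T'}X_{T'},X_{T'}\rangle+\mathbb E\int_t^{T'}\ell(X,u)+2\mathbb E\langle P_{T'}X_{T'}-Y_{T'},X'_{T'}-X_{T'}\rangle.$$
As $T'\uparrow T$, both $P_{T'}X_{T'}$ and $Y_{T'}$ tend to $GX_T$ in $L^2$. So the right side tends to $\min J$.

Thus $P_t=\bar P_t$ for every tame solution. The martingale part of (3) then determines $\Lambda$. ∎

## 8. Proof of Corollary 2

Let $\mathcal O\subset\mathbb R^d$ be bounded and open, and let $\Delta$ be its Dirichlet Laplacian. Put $\Pi_n=1_{[0,4^n]}(-\Delta)$. Comparison with a cube gives $\operatorname{rank}\Pi_n\le c2^{dn}$.

**Heat equation.** Take $H=L^2(\mathcal O)$ and $A=\Delta$. Then (H) and (S) hold with $\varepsilon=1$, and the coefficients may be any bounded random operators as in Section 1. The same argument covers every self-adjoint $A\le0$ with compact resolvent whose eigenvalues grow in modulus at least like a positive power of their index.

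**A commutator estimate.** Put $h=2^{-n}$ and $\mathcal R=(1-h^2\Delta)^{-1}$. Choose $g\in C_c^\infty(\mathbb R;[0,1])$ with $g=0$ on $(-\infty,\frac12]$ and $g=1$ on $[\frac45,1]$. Set $\chi_n=\psi_n=g(\mathcal R)$. These operators have the first two properties in (L).

Let $a$ be Lipschitz, and put $v_i=\mathcal Rf_i$. Then
$$\langle[\mathcal R,a]f_1,f_2\rangle=h^2\int_{\mathcal O}\nabla a\cdot(v_2\nabla v_1-v_1\nabla v_2).$$
Hence $|[\mathcal R,a]|\le2h\sup|\nabla a|$, and (20) gives $|[\chi_n,a]|\le ch\sup|\nabla a|$. If $a\in C^\alpha$ with $0<\alpha\le1$, extend it to $\mathbb R^d$ and mollify at scale $h$. This gives
$$|[\chi_n,a]|\le c2^{-\alpha n}|a|_{C^\alpha}.\tag{22}$$

**Schrödinger equation.** Take $H=U=L^2(\mathcal O;\mathbb C)$, regarded as real spaces, and $A=i\Delta$. Let all coefficients be multiplications by functions bounded in $C^\alpha$ uniformly in $(t,\omega)$. Then (22) gives (L).

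**Wave equation.** Take $H=H_0^1\times L^2$, $U=L^2$ and
$$dy=z\,dt,\qquad dz=(\Delta y+a_1y+a_2z+b_1u)dt+(c_1y+c_2z+b_2u)dW.$$
Let the running cost be $\int_{\mathcal O}(q_0|\nabla y|^2+q_1y^2+q_2z^2+ru^2)$, with $q_i\ge0$ and $r\ge M^{-1}$. Let the terminal cost have the same form without $u$. Assume that all coefficients are uniformly bounded in $C^\alpha$, and that the coefficients of $|\nabla y|^2$ do not depend on the space variable.

Let $\Pi_n$ and $\chi_n$ act on both components. They commute with the wave group. On $H_0^1$, the form $\int q_1y^2$ corresponds to the operator $(-\Delta)^{-1}q_1$. So (L) follows from (22) and Poincaré's inequality. ∎

## 9. Proof of Theorem 4

The example uses the logarithmic growth of triangular truncation. The same phenomenon underlies Mei's example for matrix paraproducts [6].

**The data.** Take $T=2$ and $m=1$. For $\nu\ge1$, divide $[1-2^{1-\nu},1-2^{-\nu})$ into $N_\nu=2^{4^\nu}$ equal intervals, called block $\nu$. List all these intervals in increasing order as $I_j=[t_{j-1},t_j)$, $j\geq1$. Put
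$$\xi_j=W_{t_j}-W_{t_{j-1}},\qquad\epsilon_j=\operatorname{sign}\xi_j,\qquad\mu_j=\mathbb E|\xi_j|=(2|I_j|/\pi)^{1/2}.$$
For distinct $j,k$ in the same block $\nu$, set
$$a_{jk}=2^{-\nu}\,\frac{(-1)^j-(-1)^k}{2\pi(k-j)},$$
and set $a_{jk}=0$ otherwise. This matrix is symmetric. By Hilbert's inequality, its block $\nu$ has norm at most $2^{-\nu}$.

Let $r_j=\sum_{k>j}a_{jk}$. For $j$ in the first half of block $\nu$, we have $|r_j|\ge c2^{-\nu}\log N_\nu$. Therefore
$$\sum_j\mu_j^2|r_j|=\infty,\qquad\sum_j\mu_j^2r_j^2=\infty.\tag{23}$$

Let $H$ have orthonormal basis $e_0,e_1,\dots$, and let $\Pi_n$ project onto the first $2^n$ vectors. Define $C_tx=\langle x,e_0\rangle e_j$ for $t\in I_j$, and $C_t=0$ for $t\ge1$. Define $G$ by
$$Ge_0=e_0,\qquad\langle Ge_j,e_k\rangle=1_{\{j=k\}}+a_{jk}\epsilon_j\epsilon_k\quad(j,k\ge1).$$
Then $|C|\le1$ and $\frac12\le G\le\frac32$. Take $R=1$ and all other coefficients zero.

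**The value is not a semimartingale.** The state from $(t_j,e_0)$ ends at $e_0+\sum_{k>j}\xi_ke_k$. Hence
$$v_j:=\langle\bar P_{t_j}e_0,e_0\rangle=2-t_j+\sum_{k,l>j}a_{kl}\mu_k\mu_l,$$
where the sum is taken block by block. These values are deterministic, and
$$v_{j-1}-v_j=|I_j|+2\mu_j^2r_j.$$
By (23), $\sum_j|v_j-v_{j-1}|=\infty$. So deterministic step integrands bounded by one have arbitrarily large deterministic integrals against the value process on $[0,1]$. This is impossible for a semimartingale.

**There is no solution.** Suppose that $(P,\Lambda)$ is a solution, with matrix entries $P_{jk}$ and $\Lambda_{jk}$. Write
$$m_j(t)=\mathbb E[\epsilon_j\mid\mathcal F_t]=\int_0^tz_j\,dW.$$
The process $z_j$ is supported in $I_j$ and depends only on the Brownian increments in $I_j$. It satisfies $\mathbb E\int z_j^2=1$ and $\mathbb E\int z_j=\mu_j$.

For $j,k\ge1$ we have $Ce_j=Ce_k=0$. By (3), $P_{jk}$ is a bounded martingale with terminal value $G_{jk}$. Thus
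$$P_{jk}=1_{\{j=k\}}+a_{jk}m_jm_k,\qquad\Lambda_{jk}=a_{jk}(m_jz_k+m_kz_j).$$
For the entry $(0,j)$, equation (3) reads $dP_{0j}=-\Lambda_{jk}dt+\Lambda_{0j}dW$ on $I_k$. There is no drift after time $1$, and the terminal value is zero. For $t\in I_j$ it follows that
$$P_{0j}(t)=\sum_{k>j}a_{jk}\,\mathbb E\Big[\epsilon_j\int_{I_k}z_k\,\Big|\,\mathcal F_t\Big]=\mu_jr_jm_j(t).$$
Hence $\Lambda_{0j}=\mu_jr_jz_j$ on $I_j$. By (23),
$$\mathbb E\int_0^1|\Lambda e_0|^2\ge\sum_j\mu_j^2r_j^2=\infty,$$
which is a contradiction.

Finally, let $A$ be skew-adjoint and satisfy (H). Choose the basis $(e_j)$ so that it spans $\mathcal D$. Replace $C_t$ by $S(t)C_tS(-t)$ and $G$ by $S(2)GS(-2)$. A solution $(P,\Lambda)$ for these data would give the solution $\big(S(-t)P_tS(t),\,S(-t)\Lambda_tS(t)\big)$ for the data above. ∎
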